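\documentclass{article}
\usepackage{amsmath,amssymb}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\def\RR{\mathbb{R}}
\def\D{\mathcal{D}}
\def\one{\mathbf{1}}
\def\proof{\smallskip\noindent{\it Proof. \ }}
\def\proofof#1{\smallskip\noindent{\it Proof of #1. \ }}
\def\endproof{\hfill$\square$\medskip}

\title{The Discrete Calder\'on Problem via Matrix Multiplication}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine the arithmetic complexity of the inverse problem for resistor
networks in a disc. The conductances of any critical network with $n$ boundary
vertices can be recovered from its response matrix in $O(n^{\omega+\varepsilon})$
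operations, where $\omega<2.38$ is the exponent of matrix multiplication.
Within the same bound one can decide whether a given matrix is the response
matrix of a planar network, and construct such a network if it is. The exponent
$\omega$ of the recovery problem is optimal. The algorithm attaches two harmonic
functions to each strand of the medial graph and reads every conductance from a
three-dimensional quotient space. All these quotients are computed together by
cutting the arrangement of strands recursively.
\end{abstract}

\section{Introduction}
\label{sec:intro}

This paper studies the cost of reconstructing a planar resistor network from
measurements on its boundary. Let $G$ be a graph in a disc, with $n$ vertices on
the boundary circle and a positive conductance on each edge. If the boundary
vertices are held at potentials $u=(u_1,\dots,u_n)$, then the currents entering
the network form a vector $\Lambda u$. The matrix $\Lambda$ is the {\it response
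matrix}. Three questions make up the discrete version of Calder\'on's problem:
\begin{itemize}
\item given $G$ and $\Lambda$, find the conductances;
\item given only $\Lambda$, find a network with this response;
\item given a matrix, decide whether it is a response matrix.
\end{itemize}

The structure theory is due to Colin de Verdi\`ere, Gitler, and
Vertigan~\cite{CGV} and to Curtis, Ingerman, and Morrow~\cite{CIM}. Every network
has the same response as a {\it critical} one. A critical network has at most
$\binom n2$ edges, and its conductances are determined by $G$ and~$\Lambda$. Thus
the input and the output both consist of $O(n^2)$ numbers.

Two kinds of reconstruction are known. The method of~\cite{CIM,CM} finds the
conductances next to the boundary, removes the corresponding edges, updates the
response matrix, and repeats. Procedures of this kind are used in electrical
impedance tomography~\cite{BDG}. Alternatively, there are closed formulas.
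Kenyon and Wilson~\cite{KW} express the conductances of standard networks through
Pfaffians, and George~\cite{G} obtains formulas from the twist map of Muller and
Speyer~\cite{MS}. The first approach performs linear algebra on large matrices for
every edge or layer. The second involves on the order of $n^2$ large Pfaffians or
minors. Both take polynomial time, but we know of no earlier algorithm that uses
$o(n^3)$ operations, or of an earlier determination of the exponent.

\medskip

We show that this exponent is the exponent $\omega$ of matrix multiplication.
Throughout the paper, $\theta$ is an arbitrary fixed number greater than~$\omega$.
In particular $\theta>2$, and $\theta=2.38$ is allowed.

\begin{theorem}
\label{th:recover}
Given a critical graph with $n$ boundary vertices and the response matrix of a
network on this graph, one can compute all the conductances deterministically in
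$O(n^\theta)$ operations.
\end{theorem}

\begin{theorem}
\label{th:recognize}
Given a real $n\times n$ matrix, one can decide deterministically in
$O(n^\theta)$ operations whether it is the response matrix of a network in a disc,
with the boundary vertices in the given cyclic order. If it is, the algorithm
returns a critical network with this response.
\end{theorem}

\begin{theorem}
\label{th:lower}
For each $n$ divisible by $4$, fix any critical graph with $n$ boundary vertices
and $\binom n2$ edges. If the conductances on these graphs can be computed from
the response matrices in $O(n^\tau)$ operations, then $\tau\geq\omega$.
\end{theorem}

Our construction takes place in the $(n+1)$-dimensional space of harmonic
functions together with their conjugates. Each strand of the medial graph has two
sides, and for each side there is an element of this space that vanishes on that
side and is nonzero immediately across the strand. We call it a {\it front}. An
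edge of $G$ is a crossing of two strands. Factoring out one front for each of the
other $n-2$ strands leaves a space of dimension three, in which the conductance is
a ratio of four determinants. Nearby edges factor out almost the same fronts, so
they can share most of the work.

Several ingredients have antecedents. Harmonic functions with prescribed regions
of zeros are the basic tool of Curtis and Morrow~\cite{CM}. Johnson~\cite{J}
studied their propagation through the cells of the medial graph. Our determinant
formula is a relative of the chamber ansatz~\cite{BFZ} and of the formulas
in~\cite{MS,G}. The recursion combines the ideas of nested dissection~\cite{LRT}
and hierarchical cuttings~\cite{Ch}. Nested dissection assembles known local data
into a global answer. Here the information travels the other way, from the
boundary to the unknown local data.

\medskip

Section~\ref{sec:prelim} collects the facts about networks that we use.
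Section~\ref{sec:fronts} introduces fronts and derives the reconstruction formulas
from a theorem on their supports, which is proved in Section~\ref{sec:star}.
Section~\ref{sec:recursions} contains the two recursive algorithms. We prove
Theorems~\ref{th:recover} and~\ref{th:recognize} in Section~\ref{sec:recovery},
and Theorem~\ref{th:lower} in Section~\ref{sec:lower}.

\section{Preliminaries}
\label{sec:prelim}

The material of the first two subsections is standard; see~\cite{CGV,CIM,CM}.

\subsection{Networks and diagrams}

We assume that every component of a network contains a boundary vertex.

A {\it diagram} is a family of $n$ simple arcs in a disc, called {\it strands},
with $2n$ distinct endpoints on the boundary circle. Two strands meet at most
once, they cross where they meet, and no three have a common point. The diagram is
{\it complete} if every two strands cross. The strands cut the disc into {\it
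cells}. A single strand cuts the disc into its two {\it sides}.

Label the endpoints $z_1,\dots,z_{2n}$ counterclockwise, and let $b_i$ be the
boundary arc from $z_i$ to $z_{i+1}$. We extend both sequences periodically. Define
$\pi(i)$ by the conditions that $i<\pi(i)<i+2n$ and that a strand joins $z_i$ to
$z_{\pi(i)}$. We call $\pi$ the {\it pairing}. Let $\Omega_i$ be the side of this
strand that contains $b_i,\dots,b_{\pi(i)-1}$. The list
$\Omega_1,\dots,\Omega_{2n}$ contains each side of each strand once.

Color the cells black and white, so that adjacent cells have different colors and
the arcs $b_{2i}$ are black. Suppose that $b_2,b_4,\dots,b_{2n}$ lie in distinct
cells. Then the diagram defines a graph. Its vertices are the black cells, its
$i$-th boundary vertex is the cell containing $b_{2i}$, and each crossing gives an
edge between the two black cells that meet there. The graphs obtained in this way
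are the {\it critical} graphs, and the diagram is the {\it medial graph}. A
critical network is thus such a diagram with a number $\gamma_x>0$ at each
crossing~$x$.

A {\it triangle move} applies to a cell bounded by three segments of strands. It
slides one of these strands over the crossing of the other two. On the network
this is the star-triangle transformation or its inverse: a star with conductances
$a,b,c$ is replaced by a triangle with conductances
\[
\frac{bc}{a+b+c},\qquad \frac{ac}{a+b+c},\qquad \frac{ab}{a+b+c}.
\]
The response matrix does not change.

\begin{theorem} {\rm \cite{CGV,CIM}} \
\label{th:classical}
Every network in a disc has the same response matrix as some critical network.
Any two diagrams with the same pairing are connected, up to isotopy, by triangle
moves.
\end{theorem}

\subsection{Harmonic functions and their conjugates}

Fix a critical network. At a crossing $x$, let $A,B,C,D$ be the four cells in
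counterclockwise order, with $A$ and $C$ black. Let $H$ be the space of real
functions $h$ on the set of cells such that
\begin{equation}
\label{eq:ohm}
\gamma_x\,\bigl(h(A)-h(C)\bigr)=h(B)-h(D)
\end{equation}
at every crossing. The black values form a potential that is harmonic at the
interior vertices. The white values form its harmonic conjugate, which exists and
is unique up to an additive constant. Hence $\dim H=n+1$. The constant function
$\one$ belongs to~$H$.

Let $y_i(h)$ be the value of $h$ on the cell containing $b_i$. The map
$h\mapsto(y_1(h),\dots,y_{2n}(h))$ identifies $H$ with the subspace of $\RR^{2n}$
given by
\begin{equation}
\label{eq:boundary}
y_{2i+1}-y_{2i-1}=\sum_{j=1}^n\Lambda_{ij}\,y_{2j},\qquad i=1,\dots,n.
\end{equation}
This subspace and $\Lambda$ determine each other. Our algorithms represent
elements of $H$ by their boundary values only.

A triangle move preserves the potentials and the currents outside the star or
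triangle. It therefore identifies the spaces $H$ of the two networks, keeping the
values on all cells except the triangular one.

\subsection{Model of computation}

An {\it operation} is an exact arithmetic operation on real numbers, a comparison,
or an elementary step on indices and pointers. The lower bound counts only the
operations on real numbers, and holds for algebraic computation trees~\cite{BCS}.

Matrices of size $O(m)$ and arbitrary rank admit Gaussian elimination in
$O(m^\theta)$ operations~\cite{IMH}. At this cost we can find a kernel or an image,
find a right inverse of a surjection, or pass to a quotient space and compute the
images of $O(m)$ vectors.

\section{Fronts}
\label{sec:fronts}

\begin{definition} {\rm
A {\it front} for the side $\Omega_i$ is an element $\varphi\in H$ such that
\[
y_i(\varphi)=\dots=y_{\pi(i)-1}(\varphi)=0,\qquad y_{\pi(i)}(\varphi)\neq0.
\]
}
\end{definition}

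The definition involves only $\Lambda$ and $\pi$. It nevertheless controls
$\varphi$ inside the disc. We say that a cell {\it borders} a strand if its
boundary contains a segment of that strand.

\begin{theorem}
\label{th:support}
Let $\Omega$ be a side of a strand $s$. A front for $\Omega$ exists. Every such
front is zero on all cells in $\Omega$, and nonzero on all cells that border $s$
from the other side.
\end{theorem}

We postpone the proof to Section~\ref{sec:star} and first draw the consequences.
Choose one front for each of the $2n$ sides. If $R$ is a cell, a crossing, or a
nonempty set of crossings lying on one side of $s$, we write $\varphi_{s,R}$ for
the front of that side.

\begin{proposition}
\label{pr:basis}
For any cell $R$, the $n$ fronts $\varphi_{s,R}$ together with $\one$ form a basis
of~$H$.
\end{proposition}

\proof
These fronts vanish on $R$ and $\one$ does not, so it suffices to prove that they
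are independent. Suppose that $\sum_{s\in S}c_s\varphi_{s,R}=0$, where $S$ is
nonempty and all $c_s\ne0$. In the diagram formed by the strands of $S$, the cell
containing $R$ is bounded in part by a segment of some $t\in S$. Let $R'$ be a cell
of the original diagram immediately across this segment. Then
$\varphi_{t,R}(R')\ne0$. For every other $s\in S$ the cells $R$ and $R'$ lie on the
same side of $s$, so $\varphi_{s,R}(R')=0$. This is a contradiction.
\endproof

Let $x$ be the crossing of strands $s$ and $t$, with cells $A,B,C,D$ as
in~(\ref{eq:ohm}). We name the strands so that $s$ separates $A,B$ from $C,D$. By
Proposition~\ref{pr:basis}, the space
\[
V_x=H\,/\,\mathrm{span}\{\varphi_{r,x}\mid r\neq s,t\}
\]
has dimension three. Let $p,p'\in V_x$ be the images of the fronts of $s$ that
vanish on $A,B$ and on $C,D$, respectively. Let $q,q'$ be the images of the fronts
of $t$ that vanish on $B,C$ and on $D,A$. Square brackets will denote the
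determinant in any basis of~$V_x$.

\begin{theorem}
\label{th:formula}
The conductance at $x$ is
\begin{equation}
\label{eq:formula}
\gamma_x=\frac{[p',q',p]\;[p',q,\one]}{[p',q',\one]\;[p',q,p]},
\end{equation}
and all four determinants are nonzero.
\end{theorem}

\proof
The fronts that were factored out vanish on $A,B,C,D$. So evaluation on each of
these cells is a linear functional on $V_x$. By Proposition~\ref{pr:basis} for the
cell $C$, the vectors $p',q,\one$ form a basis of $V_x$, and evaluation on $C$
takes the values $0,0,1$ on them. The same holds for $D$ and the basis
$p',q',\one$. Therefore
\[
p(C)=\frac{[p',q,p]}{[p',q,\one]},\qquad
p(D)=\frac{[p',q',p]}{[p',q',\one]}.
\]
Both values are nonzero by Theorem~\ref{th:support}. Since $p(A)=p(B)=0$,
equation~(\ref{eq:ohm}) reads $\gamma_x\,p(C)=p(D)$.
\endproof

\begin{example} {\rm
Let the network be a single edge of conductance $\gamma$ between two boundary
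vertices. Then $V_x=H$. In the coordinates $(h(A),h(B),h(C))$ we may take
\[
p=(0,0,1),\quad p'=(1,\gamma,0),\quad q=(1,0,0),\quad q'=(0,-\gamma,1).
\]
The numerator in~(\ref{eq:formula}) is $(-\gamma)(-\gamma)$ and the denominator is
$(-1)(-\gamma)$.
}
\end{example}

The same basis gives a short derivation of the known fact that $\Lambda$ determines
the pairing. For $i\le j$, call $(i,j)$ {\it free} if the functional $y_{j+1}$ is
not a linear combination of $y_i,\dots,y_j$. A {\it witness} for a free pair is a
vector on which $y_i,\dots,y_j$ vanish and $y_{j+1}$ does not. Thus a front for
$\Omega_i$ is a witness for $(i,\pi(i)-1)$.

\begin{proposition}
\label{pr:pairing}
The pair $(i,j)$ is free if and only if the strand ending at $z_{j+1}$ has no
endpoint among $z_{i+1},\dots,z_j$. Consequently, $z_{j+1}$ is joined to $z_{i+1}$,
where $i\le j$ is the largest index for which $(i,j)$ is not free.
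\end{proposition}

\proof
Let $R$ be the cell containing $b_i$. If $z_k$ is the first endpoint of a strand
$s$ in the sequence $z_{i+1},z_{i+2},\dots$, then $\varphi_{s,R}$ is zero on
$b_i,\dots,b_{k-1}$ and nonzero on $b_k$. The function $\one$ is nonzero on $b_i$.
So the basis of Proposition~\ref{pr:basis} is in echelon form with respect to
$y_i,y_{i+1},\dots$. Its pivots are $i$ and the indices $k$ at which a strand
occurs for the first time. The pair $(i,j)$ is free exactly when $j+1$ is a pivot.
\endproof

It remains to prove Theorem~\ref{th:support}, and then to compute the $2n$ fronts
and all the quotients $V_x$ at the cost of a single Gaussian elimination, up to a
constant factor.

\section{Star-Triangle Invariance}
\label{sec:star}

We verify Theorem~\ref{th:support} on one convenient diagram and carry it to all
the others by triangle moves. This is a familiar device; it is used, for instance,
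in~\cite{GP} to describe string cones.

\begin{lemma}
\label{le:along}
Suppose that $h\in H$ vanishes on one side of a strand $s$. Let
$x_1,\dots,x_l$ be the crossings along $s$, and let $R_0,\dots,R_l$ be the
successive cells bordering $s$ from the other side. Then
\[
h(R_k)=\pm\,\gamma_{x_k}^{\pm1}\,h(R_{k-1}),\qquad k=1,\dots,l,
\]
with signs that depend only on the diagram.
\end{lemma}

\proof
Two of the four values in equation~(\ref{eq:ohm}) at $x_k$ are zero. The other two
are $h(R_{k-1})$ and $h(R_k)$, and these cells have different colors.
\endproof

\proofof{Theorem~\ref{th:support}}
By Lemma~\ref{le:along}, it suffices to establish two assertions:
\begin{itemize}
\item[(a)] if $h\in H$ vanishes on the boundary arcs in $\Omega$, then it vanishes
on all cells in $\Omega$;
\item[(b)] a front for $\Omega$ exists.
\end{itemize}

Both are invariant under triangle moves. For (b) this holds because the statement
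depends only on $\Lambda$ and $\pi$. Suppose that (a) holds before a move. After
the move, a function that vanishes on the boundary arcs in $\Omega$ vanishes on all
cells in $\Omega$, except possibly the new triangle. If this triangle lies in
$\Omega$, choose one of its vertices that is not on $s$. The other three cells at
this vertex lie in $\Omega$, so~(\ref{eq:ohm}) forces the value on the triangle to
be zero.

By Theorem~\ref{th:classical}, we may now assume that the strands are straight
chords in general position. All cells are then convex. Measure height by the signed
distance from the line of $s$, taken negative on $\Omega$. Perturb this affine
function slightly so that it is not constant on any chord. The closure of each cell
has a unique lowest point, which is either a crossing or a point of the circle. Let
$z$ be the lower endpoint of $s$. If the perturbation is small enough, then $z$ is
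the lowest point of the closed side opposite to $\Omega$, and every cell in $\Omega$
has a point lower than~$z$.

Each crossing is the lowest point of exactly one cell, and the other three cells
at this crossing reach strictly lower. Hence the system~(\ref{eq:ohm}) is
triangular. The values on the cells whose lowest points are on the circle may be
prescribed freely. The remaining values are then determined in order of the heights
of the lowest points.

For (a), consider the cells of $\Omega$ in this order. A cell with its lowest point
on the circle contains a boundary arc in $\Omega$, so its value is zero. Otherwise
its lowest point is a crossing in the interior of $\Omega$, and the other three
values there are already known to be zero.

For (b), prescribe the value $1$ on the cell outside $\Omega$ that borders $s$ at
$z$. Its lowest point is $z$, so this is allowed. Prescribe $0$ on all the other
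cells with lowest points on the circle. The resulting function vanishes on every
cell that reaches below $z$, and in particular on $\Omega$. By Lemma~\ref{le:along}
it is a front.
\endproof

\section{Two Recursions}
\label{sec:recursions}

\subsection{Statements}

The first recursion produces the fronts. We use the words ``free'' and ``witness''
for an arbitrary sequence of functionals.

\begin{proposition}
\label{pr:intervals}
Let $M$ be a power of two, and let $y_1,\dots,y_{M+1}$ be linear functionals on a
space $V$ of dimension at most $M$. All free pairs $(i,j)$ with $1\le i\le j\le M$
can be found in $O(M^\theta)$ operations. Within the same bound one can find
witnesses for any list of free pairs whose first entries are distinct.
\end{proposition}

The second produces the quotients.

\begin{proposition}
\label{pr:quotients}
Suppose we are given the diagram of a critical network, and the coordinates of
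$\one$ and of the $2n$ fronts in a basis of $H$. In $O(n^\theta)$ operations in total
one can compute, for every crossing $x$, the coordinates of $p,p',q,q',\one$ in a
basis of~$V_x$.
\end{proposition}

Its proof needs two combinatorial lemmas. The second is a form of the cutting lemma
for arrangements, cf.~\cite{Ch}, which we derive from planar separators.

\begin{lemma}
\label{le:complete}
A diagram with $n$ strands can be extended, in $O(n^2)$ operations, to a complete
diagram in a larger disc by prolonging its strands.
\end{lemma}

\begin{lemma}
\label{le:cutting}
There is an absolute constant $K$ with the following property. Let $m\ge d\ge 3$.
The crossings of a complete diagram with $m$ strands can be partitioned into at most
$Kd^2$ groups, and each group can be assigned a set of at most $Km/d$ strands, so
that every other strand has the whole group strictly on one side. For fixed $d$ this
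takes $O(m^2\log m)$ operations.
\end{lemma}

\subsection{Proofs}

\proofof{Proposition~\ref{pr:intervals}}
Let $I,J\subseteq\{1,\dots,M\}$ be dyadic intervals of the same length $m$, with
$I=J$ or $I$ to the left of $J$. Let $U_{IJ}$ be the image of the subspace
\[
\{h\in V\mid y_k(h)=0\ \text{ for }\ \max I<k<\min J\}
\]
under the map that records the $y_k(h)$ with $k\in I\cup J\cup\{\max J+1\}$. It is a
subspace of a coordinate space of dimension at most $2m+1$.

We start with $I=J=\{1,\dots,M\}$. The children of $(I,J)$ are the at most four
admissible pairs $(I',J')$ consisting of a half of $I$ and a half of $J$. The space
$U_{I'J'}$ is obtained from $U_{IJ}$ by imposing the vanishing of some coordinates
and then forgetting some coordinates. In $O(m^\theta)$ operations we compute a basis
of it, together with a linear map that lifts it back to $U_{IJ}$. The lift respects
the imposed zeros and the retained coordinates. At the root we also compute a lift
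to~$V$.

At a leaf $I=\{i\}$, $J=\{j\}$, the pair $(i,j)$ is free exactly when $U_{IJ}$
contains a vector with $y_i=y_j=0$ and $y_{j+1}\ne0$. This is tested in constant
time. Lifting such a vector to $V$ gives a witness. At most $m$ requested pairs lie
below a node $(I,J)$, since their first entries are distinct. So all the lifts at
this node take a bounded number of matrix products of size $O(m)$.

There are at most $(M/m)^2$ nodes with intervals of length $m$. Since $\theta>2$, the
sum of $(M/m)^2m^\theta$ over the powers of two $m\le M$ is $O(M^\theta)$.
\endproof

\proofof{Lemma~\ref{le:complete}}
If the diagram is not complete, then some two neighboring endpoints belong to
distinct strands that do not cross. Indeed, this assertion depends only on the
pairing, so we may check it for chords of lines in general position. Enlarge the
circle continuously until it first reaches a new intersection of two lines. The two
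endpoints that collide there are neighbors.

Prolong the strands through a thin annulus in which these two ends cross, and repeat.
There are at most $\binom n2$ steps. The list of eligible neighbors can be updated in
constant time after each step.
\endproof

\proofof{Lemma~\ref{le:cutting}}
We use the following theorem of Frederickson~\cite{F}. For $1\le\rho\le N$, the edges
of a planar graph with $N$ vertices and bounded degrees can be divided into
$O(N/\rho)$ regions, each with $O(\rho)$ vertices, of which $O(\sqrt\rho)$ are shared
with other regions. Such a division can be found in time $O(N\log N)$.

Apply it with $\rho=(m/d)^2$ to the connected graph whose vertices are the
$\binom m2$ crossings and whose edges join consecutive crossings on a strand. Call a
connected component of a region a {\it piece}. The {\it weight} of a piece is the
number of strands passing through its vertices.

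We claim that the pieces of one region have total weight $O(m/d)$. A strand through a
vertex of a piece either passes through a shared vertex of this piece, or has all its
crossings in the piece. The first case contributes at most two for each shared
vertex. If there are $k$ strands of the second kind in the region, then their
$\binom k2$ mutual crossings belong to the region, so $k=O(\sqrt\rho)$. This proves
the claim. Thus, for some $W=O(m/d)$, each piece has weight at most $W$ and all pieces
together have weight $O(d^2W)$.

Join two pieces if they share a vertex, and take a rooted spanning tree of the
resulting connected graph. Choose a deepest node $v$ whose proper descendants have
total weight at least $W$. The subtree at each child of $v$ has weight less than $2W$.
So some of these subtrees have total weight between $W$ and $3W$. Form a cluster from
them and $v$, delete them from the tree, keep $v$, and repeat. When no such node
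exists, the remaining tree has weight less than $2W$ and is the last cluster.

We obtain $O(d^2)$ clusters that cover all crossings. Each is a connected subgraph,
and at most $4W$ strands pass through its vertices. Any other strand is disjoint from
this subgraph, so it has the whole subgraph on one side. To form the groups, assign
each crossing to one cluster containing it. There are $O(md)$ pieces, so for fixed $d$
the clustering takes $O(m^2)$ operations.
\endproof

\proofof{Proposition~\ref{pr:quotients}}
Complete the diagram by Lemma~\ref{le:complete}. The new crossings carry no
conductances and serve only to organize the recursion. Record the order of the
crossings on each strand. We can then find the side of a strand $r$ containing the
crossing of $s$ and $t$ in constant time, by comparing the positions of $r$ and $t$
along~$s$.

A {\it task} consists of a set $S$ of strands and a nonempty set $X$ of original
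crossings, such that each strand outside $S$ has all of $X$ strictly on one side. Its
space is
\[
V_{S,X}=H\,/\,\mathrm{span}\{\varphi_{r,X}\mid r\notin S\}.
\]
This space has dimension $|S|+1$, by Proposition~\ref{pr:basis} applied to a cell at a
crossing in $X$. The numerical data of the task are the images of $\one$ and of the
$2|S|$ fronts of the strands in $S$, written in a basis of $V_{S,X}$. The initial task
contains all strands and all original crossings.

Let $m=|S|$, and fix a large constant $d$. Suppose that $m\ge d$. Apply
Lemma~\ref{le:cutting} to the complete diagram formed by the strands of $S$. Consider
a group whose intersection $X'$ with $X$ is nonempty, and let $S'\subseteq S$ be its
set of strands. Then $(S',X')$ is a task, and $V_{S',X'}$ is the quotient of $V_{S,X}$
by the images of the fronts
\[
\varphi_{r,X'},\qquad r\in S\setminus S'.
\]
These images are among the data of the parent. So the data of the child are found in
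$O(m^\theta)$ operations, and its diagram in $O(m^2)$ operations.

If $m<d$, we treat each $x\in X$ separately. Factoring out the fronts $\varphi_{r,x}$
of the strands $r\in S$ that avoid $x$ gives $V_x$ and the five required vectors in
constant time.

The maximal cost $T(m)$ of a task with at most $m$ strands therefore satisfies
\[
T(m)\le Kd^2\;T(Km/d)+O(m^\theta),
\]
where the implied constant depends on $d$. Since $\theta>2$, we can choose $d\ge2K$ so
that $Kd^2(K/d)^\theta\le1/2$. Induction then gives $T(m)=O(m^\theta)$.
\endproof

\section{Recovery and Recognition}
\label{sec:recovery}

\proofof{Theorem~\ref{th:recover}}
Read the diagram and its pairing from the embedded graph, and compute a basis of $H$
from~(\ref{eq:boundary}). Apply Proposition~\ref{pr:intervals}, with $4n\le M<8n$, to
the periodic sequence $y_1,y_2,\dots$ and the pairs $(i,\pi(i)-1)$, $1\le i\le2n$.
These pairs are free by Theorem~\ref{th:support}, and their witnesses are the fronts.
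Now apply Proposition~\ref{pr:quotients} and evaluate~(\ref{eq:formula}) at each
crossing.
\endproof

For recognition we must also check the answer. This is easiest on a diagram drawn in a
grid. Identify the disc with the triangle $0\le\xi\le\eta\le2n+1$ in the
$(\xi,\eta)$-plane, and put $z_i=(i,i)$ for $1\le i\le 2n$. Given a pairing $\pi$, join
paired points $z_i$ and $z_j$, $i<j$, by the path
\[
(i,i)\to(i,j)\to(j,j).
\]
Two such paths cross once if their endpoints interlace and are disjoint otherwise. So
they form a diagram, which we denote by~$\D_\pi$.

\begin{lemma}
\label{le:forward}
The response matrix of a critical network with diagram $\D_\pi$ can be computed in
$O(n^\theta)$ operations.
\end{lemma}

\proof
This is nested dissection on a grid. Introduce a variable for each unit square that
meets the interior of the triangle. Equate the variables of two adjacent squares unless
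a strand separates them, and impose~(\ref{eq:ohm}) at each crossing. The solution space
is $H$. We need its projection to the squares on the diagonal $\xi=\eta$, which carry
the boundary values.

For a dyadic block of side $m$, take the solutions of the equations contained in the
block, and project them to the $O(m)$ squares of the block that lie on its rim or on
the diagonal. An equation that is contained in the block, but in none of its quarters,
involves only squares on the rims of the quarters. So the subspace for the block is
obtained from the four smaller ones by imposing $O(m)$ equations and projecting. This
costs $O(m^\theta)$, and there are $O((n/m)^2)$ blocks of side $m$. Summing over $m$, we
obtain the subspace~(\ref{eq:boundary}), and hence $\Lambda$, in $O(n^\theta)$
operations.
\endproof

\proofof{Theorem~\ref{th:recognize}}
Check that the input $\Lambda$ is symmetric with zero row sums, and form the
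subspace~(\ref{eq:boundary}). Find all free pairs by Proposition~\ref{pr:intervals}, with
$4n\le M<8n$. The rule of Proposition~\ref{pr:pairing}, applied for $2n\le j<4n$, proposes
a partner for each endpoint. Check that this defines a pairing $\pi$, and that the black
boundary arcs of $\D_\pi$ lie in distinct cells. Run the algorithm of
Theorem~\ref{th:recover} on $\D_\pi$. Finally, check that the resulting conductances are
positive and, using Lemma~\ref{le:forward}, that their response matrix is $\Lambda$.

We reject whenever a check fails, a required partner or witness does not exist, a
quotient has the wrong dimension, or a denominator is zero. The cost is thus
$O(n^\theta)$ on every input. An accepted matrix is a response matrix, by the final
check.

Conversely, let $\Lambda$ be a response matrix. By Theorem~\ref{th:classical} it comes
from a critical network, and by Proposition~\ref{pr:pairing} we find the pairing $\pi$ of
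that network. Triangle moves turn it into a network on $\D_\pi$ with positive
conductances and the same response. The algorithm recovers these conductances, and every
check succeeds.
\endproof

\section{Optimality}
\label{sec:lower}

We show that the conductances contain enough information to invert a matrix. Two
results from algebraic complexity are needed. By the theorem of Baur and
Strassen~\cite{BS}, a straight-line program of length $L$ for a rational function gives
one of length $O(L)$ for the function and all its first partial derivatives. Also, the
inversion of a generic matrix by straight-line programs has
exponent~$\omega$~\cite[Chapter~16]{BCS}.

Let $n=4k$. Split the boundary vertices into consecutive blocks $P_1,P_2,P_3,P_4$ of size
$k$, and write $\Lambda^{ab}$ for the submatrix with rows in $P_a$ and columns in $P_b$.
Put
\[
Y=\begin{pmatrix}\Lambda^{13}&\Lambda^{14}\\ \Lambda^{23}&\Lambda^{24}\end{pmatrix},
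\qquad
Z=\begin{pmatrix}\Lambda^{21}&\Lambda^{24}\\ \Lambda^{31}&\Lambda^{34}\end{pmatrix}.
\]

\begin{lemma}
\label{le:ratio}
For a network on a fixed complete diagram, $Y$ and $Z$ are invertible, and
$\det Y/\det Z$ can be computed from the conductances in $O(n^2)$ arithmetic operations.
\end{lemma}

\proof
In a complete diagram $\pi(i)=i+n$. Let $\Delta_i$ be the determinant of the functionals
$y_i,\dots,y_{i+n}$ in a fixed basis of $H$. It is nonzero by
Proposition~\ref{pr:pairing}. A front $\varphi$ for $\Omega_{i+1}$ is annihilated by
$y_{i+1},\dots,y_{i+n}$. Computing both determinants in a basis that contains $\varphi$,
we get
\[
\frac{\Delta_{i+1}}{\Delta_i}=\pm\frac{y_{i+n+1}(\varphi)}{y_i(\varphi)}.
\]
By Lemma~\ref{le:along}, this is, up to sign, a product of $n-1$ conductances or their
inverses. Hence $\Delta_1/\Delta_{2k+1}$ can be computed in $O(n^2)$ operations.

Now use $y_1$ and the potentials $u_j=y_{2j}$ as coordinates on $H$. Let
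$P=\{a,\dots,a+2k-1\}$. By~(\ref{eq:boundary}), elementary row operations turn
$y_{2a-1},\dots,y_{2a-1+n}$ into $y_{2a-1}$ together with the functionals $u_j$ and
$(\Lambda u)_j$, $j\in P$. Only the first of these involves $y_1$, with coefficient one.
So $\Delta_{2a-1}$ is, up to sign, the minor of $\Lambda$ with rows in $P$ and columns
outside $P$. In particular, $\Delta_1=\pm\det Y$ and $\Delta_{2k+1}=\pm\det Z$. All the
signs depend only on the diagram.
\endproof

\proofof{Theorem~\ref{th:lower}}
A critical graph with $\binom n2$ edges has a complete diagram. The map from its
conductances to the entries $\Lambda_{ij}$, $i<j$, is continuous, and it is injective by
Theorem~\ref{th:recover}. Its source and target have the same dimension, so its image is
open.

Take a computation tree of depth $L=O(n^\tau)$ that recovers the conductances. It has
finitely many paths, and each is followed on a semialgebraic set. So one path is followed
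on a nonempty open set of response matrices. Drop the comparisons on this path and append
the computation of Lemma~\ref{le:ratio}. We obtain a straight-line program of length
$L+O(n^2)$ that computes $F=\det Y/\det Z$ on an open set. It therefore computes $F$ as a
rational function of the independent variables $\Lambda_{ij}$, $i<j$.

The variables in $\Lambda^{14}$ do not occur in $Z$, and each occurs once in $Y$. So the
quantities $F^{-1}\,\partial F/\partial\Lambda_{ij}$, with $i\in P_1$ and $j\in P_4$, are
the entries of the corresponding block of $Y^{-1}$. This block is
\begin{equation}
\label{eq:inverse}
\left(\Lambda^{14}-\Lambda^{13}(\Lambda^{23})^{-1}\Lambda^{24}\right)^{-1}.
\end{equation}
By the Baur--Strassen theorem it is computed by a program of length $O(L+n^2)$. Give
generic real values to all variables outside $\Lambda^{14}$, so that no denominator in
the program vanishes identically. After a translation of the remaining
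variables,~(\ref{eq:inverse}) is the inverse of a generic $k\times k$ matrix. Hence
$\omega\le\max(\tau,2)$.

Finally, the $\binom n2$ outputs of the chosen path are distinct rational functions. None
is an off-diagonal input, because these inputs are nonpositive, and at most $n$ can be
diagonal inputs. Thus $L\ge\binom n2-n$ and $\tau\ge2$.
\endproof

\section{Remarks and Open Questions}
\label{sec:remarks}

Triangle moves occur in our proofs, but the algorithm never performs one. Going from a
complete diagram to its image under a half-turn requires at least $\binom n3$ moves,
because the orientation of every triple of strands must be reversed. A method that
carries conductances from one graph to another move by move is therefore at least cubic
in the worst case.

Our bounds concern exact arithmetic. The inverse problem is badly conditioned, and we make
no claim about numerical stability or optimal bit complexity. There is considerable
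freedom in the choice of the fronts and of the bases of the quotient spaces. Can it be
used to keep the rounding errors comparable to those forced by the conditioning?

Theorem~\ref{th:lower} concerns the recovery of all conductances at once. It leaves open
whether a single conductance, deep inside the network, can be found with an exponent
smaller than~$\omega$.

\end{document}
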